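\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\fo}{\mathrm{FO}}
\newcommand{\ltt}{\ensuremath{\mathrm{LTT}}}
\newcommand{\wl}{\ensuremath{\mathrm{wLRTT}}}
\newcommand{\da}{\dagger}
\newcommand{\cnt}{\sharp^{\dagger}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}

\begin{document}

\title{A Decidable Characterisation of First-Order Logic with Neighbour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that it is decidable whether a regular language is definable in first-order logic with the neighbour relation. Manuel and Nevatia characterised this logic by a locally hermitian product of involution semigroups, and left decidability open. We prove that their product is defined by three identities: the two that characterise first-order logic with successor, and $exe^\star=ex^\star e^\star$. This also answers a question of Gastin, Manuel and Govind. Definability is NL-complete for deterministic automata. We then prove a delay theorem for the logic, and show that deciding whether two regular languages can be separated by a formula is coNP-complete. The same proof shows that separation by first-order logic with successor is coNP-complete.
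\end{abstract}

\section{Introduction}

We study first-order logic on finite words in which one can say that two positions are adjacent, but not which of them comes first. Formulas of $\fo(A,\min,\max,N)$ speak about nonempty words over a finite alphabet $A$. They use Boolean connectives, quantifiers over positions, equality, a predicate for each letter, constants for the first and last positions, and the predicate $N(x,y)$, which holds when $|x-y|=1$. Dropping the constants gives $\fo(A,N)$. Replacing $N$ by the successor relation gives $\fo(A,+1)$. For example, $c^*(ab+ba)c^*$ is definable with neighbour, whereas $c^*abc^*$ is definable with successor but not with neighbour.

These logics can only count short factors. To make this precise, let $A$ be an \emph{involutory alphabet}, that is, one with a map $a\mapsto a^\da$ satisfying $a^{\da\da}=a$. Put $(a_1\cdots a_\ell)^\da=a_\ell^\da\cdots a_1^\da$. The alphabet is \emph{hermitian} if $\da$ fixes every letter, in which case $w^\da$ is the reverse of $w$. Alphabets are taken to be hermitian whenever we speak of the logic with neighbour. Let $\cnt(w,v)$ be the number of pairs $(x,y)$ with $w\in\{xvy,\,xv^\da y\}$. Write $i=^t j$ if $\min(i,t)=\min(j,t)$.

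\begin{definition}
Let $k,t>0$. We write $w\approx_k^t w'$ if $w=w'$, or if both words have length at least $k$, have the same prefix and the same suffix of length $k-1$, and satisfy $\cnt(w,v)=^t\cnt(w',v)$ for all nonempty $v$ of length at most $k$. A language is \emph{weakly locally-reversible threshold testable}, or \wl, if it is a union of $\approx_k^t$-classes for some $k,t$.
\end{definition}

Counting $v$ and $v^\da$ separately gives the \emph{locally threshold testable} languages, \ltt. These are the languages of $\fo(A,+1)$ \cite{Thomas,BP}. A regular language is \ltt{} exactly when its syntactic semigroup satisfies
\begin{align}
x^{\omega}&=x^{\omega+1},\label{eq:ap}\\
exfyezf&=ezfyexf,\label{eq:swap}
\end{align}
where $e,f$ range over idempotents and $x^\omega$ is the idempotent power of $x$ \cite{TW,Straubing,BP}. Hence membership in \ltt{} is decidable.

For the logic with neighbour one uses semigroups with an involution $\star$. Let $\mathbf P$ be the locally hermitian product of the aperiodic commutative and the locally trivial involution semigroups; we recall its definition in Section~\ref{sec:prelim}. Manuel and Nevatia proved the following.

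\begin{theorem}[{\cite[Theorems 1, 2 and 4]{MN}}]\label{thm:mn}
A language over a hermitian alphabet is definable in $\fo(A,\min,\max,N)$ if and only if it is \wl. A language over an involutory alphabet is \wl{} if and only if it is recognised by a member of $\mathbf P$.
\end{theorem}

This gives no algorithm, since it does not bound the size of the product that one has to look for. Manuel and Nevatia leave decidability open, and point to the lack of a left-right symmetric delay theorem as the obstacle. Earlier, Gastin, Manuel and Govind \cite{GMG} had shown that languages of $\fo(A,N)$ satisfy the further identity
\begin{equation}
exe^\star=ex^\star e^\star\qquad(e\text{ idempotent}),\label{eq:rev}
\end{equation}
and had left the converse open.

\paragraph*{Our results}
We prove the converse. A regular language is \wl{} if and only if its syntactic involution semigroup satisfies \eqref{eq:ap}--\eqref{eq:rev}, and these identities define $\mathbf P$ (Theorem~\ref{thm:char} and Corollary~\ref{cor:P}). If the minimal automaton has $n$ states, it suffices to count factors of length at most $n^7+1$ up to threshold $2n+2$. The threshold is optimal up to a factor of about two. Definability is NL-complete for deterministic automata and PSPACE-complete for nondeterministic ones (Theorem~\ref{thm:member}). The proof needs no delay theorem. It reads two equivalent words as walks in a graph, and rewrites one into the other, one edge at a time.

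We then consider \emph{separation}: given two regular languages, is there a formula that is true on all words of the first and false on all words of the second? We prove a delay theorem for this problem (Corollary~\ref{cor:delay}), and show that the problem is coNP-complete for both deterministic and nondeterministic automata (Theorem~\ref{thm:np}). The proof covers any fixed number of languages, and also applies to $\fo(A,+1)$.

\paragraph*{Related work}
The journal version \cite{GMGj} of \cite{GMG} gives an equational characterisation for languages with a neutral letter, and leaves the general case open. Trahtman \cite{Trahtman} tests membership in \ltt{} in polynomial time by conditions on the automaton; our condition (P1) is one of them. The idea of transforming Euler trails by reversals and transpositions is due to Kotzig \cite{Kotzig}, Ukkonen \cite{Ukkonen} and Pevzner \cite{Pevzner}. Those results concern exact counts, whereas we must handle thresholds. Our induction along a walk is in the tradition of the graph congruence theorems of \cite{BS,TW}.

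Place, van Rooijen and Zeitoun \cite{PRZ} studied separation by \ltt. They proved coNP-hardness, and gave algorithms of exponential or higher complexity. The labels in Section~\ref{sec:sep} are modelled on their blocks. Inserting loops into words goes back to Straubing's delay theorem \cite{Straubing}, and the use of linear arithmetic for thresholds to Boja\'nczyk \cite{Bojanczyk}. The new steps in that section are a symmetric way of inserting loops, and a reduction to loops shared by boundedly many states. To our knowledge, the coNP upper bound is new even for \ltt.

\paragraph*{Organisation of the paper}
Section~\ref{sec:prelim} recalls the algebra and translates the identities into conditions on automata. Section~\ref{sec:char} proves the characterisation and the complexity of membership. Section~\ref{sec:sep} treats separation. Section~\ref{sec:concl} lists some remaining questions.

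\section{Involution Semigroups and Automata}\label{sec:prelim}

\subsection{Syntactic Involution Semigroups}

All languages are subsets of $A^+$. An \emph{involution semigroup}, or $\star$-semigroup, is a semigroup with a map $\star$ such that $x^{\star\star}=x$ and $(xy)^\star=y^\star x^\star$. It \emph{recognises} $L$ if $L$ is the inverse image of a subset under a morphism $h$ with $h(w^\da)=h(w)^\star$. The \emph{syntactic $\star$-semigroup} $\mathcal S(L)$ is the quotient of $A^+$ by the intersection of the syntactic congruences of $L$ and $L^\da$. It recognises $L$, and divides every $\star$-semigroup that does \cite[Proposition 4]{MN}.

A \emph{pseudovariety} is a class of finite $\star$-semigroups closed under finite products and division. The pseudovariety $\mathbf P$ is generated by the two-sided semidirect products of an aperiodic commutative $\star$-semigroup $S$ by a locally trivial $\star$-semigroup $T$ whose actions satisfy $(st)^\star=t^\star s^\star$ and $ese^\star=es^\star e^\star$, for $s\in S$, $t\in T$ and idempotents $e\in T$. We use $\mathbf P$ only through Theorem~\ref{thm:mn}.

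The following lemma is essentially known \cite{BP,GMG}.

\begin{lemma}\label{lem:nec}
If $L$ is \wl, then $\mathcal S(L)$ satisfies \eqref{eq:ap}--\eqref{eq:rev}.
\end{lemma}
\begin{proof}
Let $L$ be a union of $\approx_k^t$-classes. This relation is a congruence and is preserved by $\da$. So equivalent words have the same image in $\mathcal S(L)$. For \eqref{eq:ap}, note that $u^j\approx_k^t u^{j+1}$ when $j\ge k+t$. For the other identities, represent $e,f$ by words $u,v$ of length at least $k$, and represent $e^\star$ by $u^\da$. The words $uxvyuzv$ and $uzvyuxv$ begin with $u$, end with $v$, and have the same factors of length at most $k$ with the same multiplicities. The words $uxu^\da$ and $ux^\da u^\da$ begin with $u$, end with $u^\da$, and are images of each other under $\da$. Hence both pairs are equivalent.
\end{proof}

\subsection{Conditions on Automata}

In a complete deterministic automaton, $qw$ denotes the state reached from $q$ by reading $w$. A word $u$ \emph{loops at} $q$ if $u$ is nonempty and $qu=q$. Consider the following conditions, for all states $q,q'$ and all $x,y,z\in A^*$.
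\begin{enumerate}
\item[(P1)] If $q,q'$ are reachable from each other and some word loops at both, then $q=q'$.
\item[(P2)] If some word loops at all of $q,qxy,qzy$, and some word loops at all of $qx,qz,qxyz,qzyx$, then $qxyz=qzyx$.
\item[(P3)] If $u$ loops at $q$, and $u^\da$ loops at both $qx$ and $qx^\da$, then $qx=qx^\da$.
\end{enumerate}

\begin{lemma}\label{lem:patterns}
If $L$ is regular and $\mathcal S(L)$ satisfies \eqref{eq:ap}--\eqref{eq:rev}, then the minimal automaton of $L$ satisfies (P1)--(P3).
\end{lemma}
\begin{proof}
The semigroup $\mathcal S(L)$ acts on the states. Replacing looping words by powers, we may assume that their images are idempotents $e,f$. The identities remain valid when $x$, $y$ or $z$ is empty, since idempotents can be repeated. In (P2) we get
\[
qxyz=qexfyezf=qezfyexf=qzyx,
\]
and in (P3) we get $qx=qexe^\star=qex^\star e^\star=qx^\da$.

For (P1), let $qy=q'$ and $q'z=q$, and let $e$ fix both states. The elements $\alpha=eye$ and $\beta=eze$ commute by \eqref{eq:swap}. For large $j$ we have $q=q(\alpha\beta)^j=q\alpha^j\beta^j$. So $q'=q\alpha=q\alpha^{j+1}\beta^j=q$ by \eqref{eq:ap}.
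\end{proof}

\section{The Characterisation of FO with Neighbour}\label{sec:char}

In this section we show that the necessary conditions above are sufficient. We first derive rules for rewriting walks, then identify the edges whose counts no longer matter, and finally rewrite one walk into another.

\begin{theorem}\label{thm:char}
Let $L$ be a regular language over an involutory alphabet, whose minimal complete automaton has $n$ states. The following are equivalent.
\begin{enumerate}
\item $L$ is \wl.
\item $\mathcal S(L)$ satisfies \eqref{eq:ap}--\eqref{eq:rev}.
\item The minimal automaton satisfies (P1)--(P3).
\item $L$ is a union of classes of $\approx_{n^7+1}^{2n+2}$.
\end{enumerate}
\end{theorem}

\begin{example}
The language $c^*abc^*$ violates (P3): take the initial state, $u=c$ and $x=ab$.

For $n\ge3$, the language of words over $\{a,b\}$ with at least $n-1$ letters $b$ is \wl{} and has $n$ states. Since $(a^kb)^{n-2}a^k\approx_k^{n-2}(a^kb)^{n-1}a^k$ for every $k$, it requires threshold at least $n-1$.
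\end{example}

Lemmas~\ref{lem:nec} and~\ref{lem:patterns} give $1\Rightarrow2\Rightarrow3$, and $4\Rightarrow1$ is immediate. To prove $3\Rightarrow4$, fix an automaton with $n$ states satisfying (P1)--(P3), and let $k=n^7$.

\subsection{Words as Walks}

The \emph{de Bruijn graph} has vertices $A^k$ and edges $A^{k+1}$. Each edge goes from its prefix to its suffix of length $k$. A walk $x$ from $p$ to $p'$, possibly empty, spells a word $[x]$ of length $k+|x|$ that begins with $p$ and ends with $p'$. Every word of length at least $k$ is spelt by a unique walk. The walk $x^\da$ that spells $[x]^\da$ goes from $p'^\da$ to $p^\da$. For an edge $b$, let $\cnt(x,b)=\cnt([x],b)$. This is the number of times that $x$ uses an edge of $\{b,b^\da\}$.

A \emph{configuration at $p$} is a pair $c=(p,sp)$, where $s$ is a state. For a walk $x$ from $p$ to $p'$, put $cx=(p',s[x])$. This depends only on $c$ and $x$, and $(cx)y=c(xy)$. We say that $cx$ is \emph{reachable} from $c$.

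\begin{lemma}\label{lem:rules}
Let $c$ be a configuration at $p$.
\begin{enumerate}
\item[(a)] If $x,z$ go from $p$ to $p'$ and $y$ goes from $p'$ to $p$, then $cxyz=czyx$.
\item[(b)] If $x$ goes from $p$ to $p^\da$, then $cx=cx^\da$.
\item[(c)] If $c'$ is a configuration at $p$, and $c,c'$ are reachable from each other, then $c=c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c=(p,sp)$. For $0\le i\le k$, let $p_i$ and $p'_i$ be the prefixes of length $i$ of $p$ and $p'$.

(a) Let $x_i$ be the factor of $[x]$ of length $|x|$ that follows the first $i$ letters, and define $y_i,z_i$ likewise. Then $p_ix_i=x_0p'_i$, $p_iz_i=z_0p'_i$ and $p'_iy_i=y_0p_i$. With $s_i=sp_i$, consider the seven states
\begin{gather*}
s_i,\quad s_ix_iy_i,\quad s_iz_iy_i,\\
s_ix_i,\quad s_iz_i,\quad s_ix_iy_iz_i,\quad s_iz_iy_ix_i .
\end{gather*}
The first three arise from their values at $i=0$ by reading $p_i$, and the other four by reading $p'_i$. As $k=n^7$, some $i<j$ give the same tuple. So a factor of $p$ loops at the first three states, and a factor of $p'$ loops at the other four. By (P2), the last two states are equal. Reading the rest of $p'$ gives $s[xyz]=s[zyx]$.

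(b) Both $[x]$ and $[x]^\da$ begin with $p$ and end with $p^\da$. They are therefore equal if their length is at most $2k$. Otherwise write $[x]=pyp^\da$. For each factorisation $p=\alpha\beta$, consider the triple $(s\alpha,\ spy\beta^\da,\ spy^\da\beta^\da)$. Since $k\ge n^3$, two factorisations give the same triple. Thus we can write $p=\alpha u\beta$ so that $u$ loops at $q=s\alpha u$, and $u^\da$ loops at $q\beta y\beta^\da$ and at $q\beta y^\da\beta^\da$. These two states are equal by (P3). Reading $u^\da\alpha^\da$ gives $s[x]=s[x]^\da$.

(c) Let $cx=c'$ and $c'y=c$, with $x,y$ nonempty. Starting from $c$, the states met along the walks $(xy)^k$ and $(xy)^kx$ all lie in one strongly connected component of the automaton. The last $k$ letters read along either walk form $p$. We obtain two runs on $p$ inside this component, ending in the states of $c$ and $c'$. Since $k\ge n^2$, the pair of current states repeats. By (P1), the two runs have met at that point, so $c=c'$.
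\end{proof}

\subsection{Idle Walks}

\begin{definition}
A closed walk $\gamma$ is \emph{idle at} a configuration $c$ if $c'\gamma'=c'$ whenever $c'$ is reachable from $c$ and $\gamma'$ is a cyclic shift of $\gamma$ or of $\gamma^\da$ that starts at the vertex of $c'$. Let $Z(c)$ be the set of edges that lie on closed walks idle at $c$.
\end{definition}

By definition, $Z(c)$ is closed under $\da$, and $Z(c)\subseteq Z(cx)$ for every walk $x$.

\begin{lemma}\label{lem:idle}
Let $c$ be a configuration at $p$.
\begin{enumerate}
\item[(a)] If $c\gamma=c$, then $\gamma$ is idle at $c$.
\item[(b)] If $w$ starts at $p$ and $b\notin Z(cw)$, then $\cnt(w,b)\le 2n$.
\item[(c)] If $x$ is a closed walk at $p$ with all its edges in $Z(c)$, then $cx=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c'=cz$ be a configuration at $p'$. A shift of $\gamma$ at $p'$ has the form $yx$, where $\gamma=xy$. By Lemma~\ref{lem:rules}(a),
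\[
c'yx=czyx=cxyz=cz=c'.
\]
A shift of $\gamma^\da$ at $p'$ has the form $\delta^\da$, where $\gamma=xy$ and $\delta=yx$ is closed at $p'^\da$. Put $c_1=cx$ and $g=yz$. Then $c_1\delta=c_1$ and $c_1g=c'$. Both $g$ and $g\delta^\da$ go from $p'^\da$ to $p'$. Using Lemma~\ref{lem:rules}(b) twice,
\[
c'\delta^\da=c_1g\delta^\da=c_1\delta g^\da=c_1g^\da=c_1g=c'.
\]

(b) Suppose that $\cnt(w,b)>2n$. Then one of $b,b^\da$ is used more than $n$ times, and hence twice from the same configuration. The closed walk from the first of these uses up to the second fixes that configuration. By (a), $b\in Z(cw)$.

(c) Suppose that $x$ uses the edge $b$ from the configuration $c'$. An idle walk through $b$, shifted to begin with $b$, fixes $c'$. So $c'$ is reachable from $c'b$. It follows that $c$ is reachable from $cx$, and Lemma~\ref{lem:rules}(c) applies.
\end{proof}

\subsection{Rewriting One Walk into Another}

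The next lemma is the main step. It makes one walk begin like another, without changing its effect or the counts that matter.

\begin{lemma}\label{lem:step}
Let $c$ be a configuration at $p$, and let $Z=Z(c)$. Let $u,v$ be walks from $p$ such that
\begin{equation}\label{eq:two}
\cnt(u,b)=^2\cnt(v,b)\quad\text{for all edges }b\notin Z.
\end{equation}
If $v$ begins with the edge $a$, then there is a walk $u'$ beginning with $a$ such that $cu'=cu$, and $\cnt(u',b)=\cnt(u,b)$ for all $b\notin Z$.
\end{lemma}
\begin{proof}
The following operations on $u$ preserve $cu$ and the counts outside $Z$: applying Lemma~\ref{lem:rules}(a) or (b) to a subwalk, inserting a closed walk that is idle at $c$, and deleting a closed prefix whose edges are in $Z$. If $a\in Z$, we insert at the front an idle walk beginning with $a$. So assume that $a\notin Z$.

By inserting idle walks, we first arrange that every edge of $Z$ with an endpoint on $u$ occurs in $u$. This terminates, since each insertion adds a new edge. We then have:
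\begin{equation}\label{eq:occ}
\text{for each edge $d$ of $v$, either $d$ or $d^\da$ occurs in $u$.}
\end{equation}
For $d\notin Z$, this follows from \eqref{eq:two}. For $d\in Z$, we use induction along $v$. The source of $d$ is $p$ or the target of the previous edge. So this source, or its image under $\da$, lies on $u$. Hence $d$ or $d^\da$ is an edge of $Z$ with an endpoint on $u$, and therefore occurs in $u$.

\emph{Case 1: $a^\da$ occurs in $u$.} Write $u=xa^\da z$. The walk $xa^\da$ goes from $p$ to $p^\da$, so we can take $u'=ax^\da z$.

In the remaining cases, \eqref{eq:occ} gives $u=xaz$, where $x$ is closed at $p$.

\emph{Case 2: all edges of $x$ are in $Z$.} Take $u'=az$.

\emph{Case 3: some vertex $o$ lies on both $x$ and $z$.} Split $x=x_1x_2$ and $z=z_1z_2$ at $o$. Both $x_1$ and $az_1$ go from $p$ to $o$, so we can take $u'=az_1x_2x_1z_2$.

\emph{Case 4: some vertex $o$ lies on $x$, and $o^\da$ lies on $z$.} Split $x=x_1x_2$ at $o$ and $z=z_1z_2$ at $o^\da$. Replace the subwalk $x_2az_1$, which goes from $o$ to $o^\da$, by its image under $\da$. Now $a^\da$ occurs, and we finish as in Case~1.

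Suppose that none of these cases applies. Let $W$ consist of the vertices of $z$ and their images under $\da$. No vertex of $x$ is in $W$. Call an edge \emph{crossing} if exactly one of its endpoints is in $W$; this property is invariant under $\da$. The displayed $a$ is the only use of a crossing edge in $u$. Hence $\cnt(u,a)=1$, and \eqref{eq:two} gives $\cnt(v,a)=1$. By \eqref{eq:occ}, the only crossing edges that $v$ can use are $a$ and $a^\da$. So $v$ enters $W$ by its first edge and never leaves.

However, $x$ contains an edge $b\notin Z$. By \eqref{eq:two}, $v$ uses $b$ or $b^\da$, and neither has an endpoint in $W$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, $3\Rightarrow4$]
Let $t=2n+2$, and take two distinct $\approx_{k+1}^t$-equivalent words. They are spelt by walks $w,v$ with the same first vertex $p$, the same last vertex, and $\cnt(w,b)=^t\cnt(v,b)$ for every edge $b$. Let $c_0=(p,q_0p)$, where $q_0$ is the initial state. It suffices to show that $c_0w=c_0v$.

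We prove by induction on $|v_1|$ that, for each factorisation $v=v_1v_2$, there is a walk $u$ such that $c_0v_1u=c_0w$ and
\[
\cnt(v_1u,b)=^t\cnt(v,b)\quad\text{for all }b\notin Z(c_0v_1).
\]
For empty $v_1$, take $u=w$. Suppose that the statement holds for $v_1$, and put $c=c_0v_1$. For $b\notin Z(c)$, Lemma~\ref{lem:idle}(b) gives $\cnt(v_1,b)\le t-2$. Therefore
\begin{equation}\label{eq:rest}
\cnt(u,b)=^2\cnt(v_2,b)\quad\text{for all }b\notin Z(c).
\end{equation}
If $v_2$ begins with $a$, then Lemma~\ref{lem:step} replaces $u$ by a walk beginning with $a$. Since $Z(c)\subseteq Z(ca)$, the statement holds for $v_1a$.

When $v_1=v$, the walk $u$ is closed, and \eqref{eq:rest} shows that all its edges are in $Z(c)$. By Lemma~\ref{lem:idle}(c), $c_0w=cu=c=c_0v$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:P}
A finite $\star$-semigroup belongs to $\mathbf P$ if and only if it satisfies \eqref{eq:ap}--\eqref{eq:rev}.
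\end{corollary}
\begin{proof}
The identities define a pseudovariety. By Theorems~\ref{thm:mn} and~\ref{thm:char}, it recognises the same languages as $\mathbf P$ over every involutory alphabet. A pseudovariety is determined by the languages that it recognises \cite[Theorem 3]{MN}.
\end{proof}

\begin{corollary}\label{cor:noconst}
A regular language $L$ is definable in $\fo(A,\min,\max,N)$ if and only if $\mathcal S(L)$ satisfies \eqref{eq:ap}--\eqref{eq:rev}. It is definable in $\fo(A,N)$ if and only if, in addition, $L=L^\da$.
\end{corollary}
\begin{proof}
The first claim follows from Theorems~\ref{thm:mn} and~\ref{thm:char}. A formula without constants cannot distinguish a word from its reverse. Conversely, take a formula defining $L$, and replace its constants by existentially quantified endpoints, required to be distinct unless the word has length one. The resulting formula defines $L\cup L^\da$.
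\end{proof}

\begin{theorem}\label{thm:member}
Definability in $\fo(A,\min,\max,N)$ is NL-complete for deterministic automata, and PSPACE-complete for nondeterministic automata. The alphabet is part of the input.
\end{theorem}
\begin{proof}
The class NL is closed under complement, and reachability and equivalence of states are in NL. We may therefore assume that a deterministic input is minimal. To find a violation of (P1)--(P3), guess the boundedly many states involved. Then guess each word letter by letter, following the boundedly many runs on it. In (P3), the runs on $x^\da$ and $u^\da$ are guessed backwards. This gives the NL bound. Running the algorithm on the subset automaton, with transitions computed on demand, gives the PSPACE bound.

For hardness, let $K\subseteq\Sigma^*$ be regular, and let $\$,a$ be new letters. For fixed $w,k,t$, we have $w\$a^j\approx_k^t w\$a^{j+1}$ for large $j$. Hence $K\$(aa)^*$ is definable exactly when $K$ is empty. Likewise, $K\$a^*\cup\Sigma^*\$(aa)^*$ is not definable unless $K=\Sigma^*$. In that case it equals $\Sigma^*\$a^*$, which is definable: there is exactly one $\$$, no $a$ has a neighbour in $\Sigma$, the first letter is not $a$, and the last is not in $\Sigma$. Emptiness of deterministic automata is NL-hard, and universality of nondeterministic automata is PSPACE-hard.
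\end{proof}

\section{Separation and a Delay Theorem}\label{sec:sep}

We now pass from one language to several. We describe inseparability by paths in a finite graph, and then show that a subgraph of polynomial size is enough.

\begin{definition}
Languages $L_1,\dots,L_r$, with $r\ge2$, are \emph{inseparable at length $k$} if for every $t$ some $\approx_k^t$-class meets all of them. They are \emph{inseparable} if this holds for every $k$.
\end{definition}

Two languages are inseparable exactly when no \wl{} language contains the first and is disjoint from the second. For general $r$, deciding inseparability is the covering problem of \cite{PZ}.

\subsection{Witnesses}

Let $L_i$ be accepted by a nondeterministic automaton with state set $Q_i$, these sets being disjoint. Add a \emph{mirror} $q^\da$ of every state $q$, with $q^{\da\da}=q$. For every transition from $q$ to $q'$ on $a$, add one from $q'^\da$ to $q^\da$ on $a^\da$. We call $Q_i\cup Q_i^\da$ the $i$th \emph{layer}. Let $h(u)$ be the set of pairs $(q,q')$ such that $u$ leads from $q$ to $q'$. Put $(q,q')^\da=(q'^\da,q^\da)$, and extend $\da$ to sets. Then $h(u^\da)=h(u)^\da$, so $S=h(A^+)$ is a finite involution semigroup.

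A \emph{site} is a set $X$ of states for which there is a nonempty word $z$ with $(q,q)\in h(z)$ for all $q\in X$. There are also two special sites $\lend$ and $\rend$, which are fixed by $\da$. A \emph{label} is a triple $b=(X,T,Y)$, where $X,Y$ are sites and $T\subseteq h(u)$ for some $u\in A^*$. Its mirror is $b^\da=(Y^\da,T^\da,X^\da)$.

We form a finite graph. Its \emph{nodes} are the pairs $(X,q)$ with $q\in X$, the pairs $(\lend,q)$ with $q$ initial, and the pairs $(\rend,q)$ with $q$ final. There is an \emph{arc} from $(X,q)$ to $(Y,q')$ with label $(X,T,Y)$ whenever $(q,q')\in T$, $X\ne\rend$ and $Y\neq\lend$. We call $(q,q')$ the \emph{pair} of the arc. An \emph{$i$-run} is a path from a $\lend$-node to a $\rend$-node whose states are in $Q_i$. Paths may repeat arcs, and a \emph{step} is one use of an arc. Let $\cnt(\rho,b)$ be the number of steps of $\rho$ labelled $b$ or $b^\da$.

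\begin{definition}
A \emph{witness} consists of an $i$-run $\rho_i$ for each $i$, and a set $B=B^\da$ of labels, such that:
\begin{enumerate}
\item[(W1)] for $b\notin B$, the number $\cnt(\rho_i,b)$ does not depend on $i$;
\item[(W2)] for each $b\in B$ and each $i$, some closed path meets $\rho_i$, has all its labels in $B$, and uses $b$ or $b^\da$.
\end{enumerate}
The witness is \emph{narrow} if all sets and relations in the labels of the runs and of $B$ have at most $r+1$ elements.
\end{definition}

Labels involving $\lend$ or $\rend$ lie on no closed path. If such a label occurs on an arc, its mirror does not. So all runs of a witness have the same first label and the same last label. Note also that inserting a closed path from (W2) into its run yields another witness.

\begin{theorem}\label{thm:witness}
Let $m=|S|^2+2$. The following are equivalent.
\begin{enumerate}
\item $L_1,\dots,L_r$ are inseparable.
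\item They are inseparable at length $3m+1$.
\item There is a witness.
\item There is a narrow witness.
\end{enumerate}
\end{theorem}

The implications $1\Rightarrow2$ and $4\Rightarrow3$ are trivial. We prove the three others in turn.

\subsection{From Witnesses to Words}

\begin{proof}[Proof of $3\Rightarrow1$]
Fix $k,t$. Insert each closed path of (W2) into its run $2t$ times. Then $\cnt(\rho_i,b)=^{2t}\cnt(\rho_j,b)$ for all $i,j,b$.

For each ordinary site $X$, choose a word $z_X$ as in the definition of a site, so that $z_{X^\da}=z_X^\da$. If $X=X^\da$, this is achieved by replacing a chosen word $z$ by $zz^\da$. Let $z_\lend$ and $z_\rend$ be empty. For each label $b=(X,T,Y)$, choose $u_b$ with $T\subseteq h(u_b)$, so that $u_{b^\da}=u_b^\da$ whenever $b\neq b^\da$. Replacing every step of $\rho_i$ by the \emph{block} $z_X^ku_bz_Y^k$ of its label gives a word $w_i\in L_i$.

If the runs have a single step, these words are equal. Otherwise they have the same prefix and suffix of length $k$. Let $1\le|v|\le k$. Count each occurrence of $v$ or $v^\da$ twice, once at its first letter and once at its last. The contribution $\lambda_b$ of a block is determined by the word $z_X^{2k}u_bz_Y^{2k}$, and $\lambda_b=\lambda_{b^\da}$. Thus
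\[
2\,\cnt(w_i,v)=\sum_{\{b,b^\da\}}\lambda_b\,\cnt(\rho_i,b).
\]
These sums agree up to threshold $2t$. Hence the words $w_i$ are $\approx_k^t$-equivalent.
\end{proof}

\subsection{Inserting Idempotents Symmetrically}

The classical delay argument inserts an idempotent that is absorbed by the word on its left. We ask that it be absorbed on both sides. This condition is symmetric, and it costs only a quadratic bound.

\begin{proof}[Proof of $2\Rightarrow3$]
Call $(x,y)\in A^m\times A^m$ \emph{stable} if some $s\in S$ satisfies $h(x)s=h(x)$ and $sh(y)=h(y)$. The elements $s$ with this property form a semigroup, so we can choose an idempotent $e(x,y)$ among them. We make these choices so that
\begin{equation}\label{eq:equiv}
e(y^\da,x^\da)=e(x,y)^\da .
\end{equation}
When $y=x^\da$, the semigroup is closed under $\da$, and we take $(ss^\da)^\omega$.

Let $|w|>3m$. A \emph{cut} of $w$ is a gap between letters with at least $m$ letters on either side. It is \emph{marked} if the $m$ letters to its left and the $m$ letters to its right form a stable pair. Any $m-1$ consecutive cuts include a marked one. Indeed, they are the inner gaps of a factor $a_1\cdots a_m$. Since $m-1>|S|^2$, the pair
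\[
\bigl(h(a_1\cdots a_i),\ h(a_{i+1}\cdots a_m)\bigr)
\]
takes the same value at two indices $0<i<j<m$. Then $s=h(a_{i+1}\cdots a_j)$ shows that the cut after $a_i$ is marked.

Split $w=u_0\cdots u_\ell$ at its marked cuts, and let $e_1,\dots,e_\ell$ be their idempotents. By induction from the left,
\[
h(w)=h(u_0)e_1h(u_1)\cdots e_\ell h(u_\ell).
\]
Let $X_j=\{q:(q,q)\in e_j\}$. Put $X_0=\lend$ and $X_{\ell+1}=\rend$, and let $e_0,e_{\ell+1}$ be the identity relation. If $(q,q')\in e_j$, then some $q''\in X_j$ satisfies $(q,q''),(q'',q')\in e_j$. To see this, write $e_j$ as a high power of itself, and take a repeated intermediate state. Consequently, if $w\in L_i$, there is an $i$-run $\rho$ with the labels
\[
(X_j,\ e_jh(u_j)e_{j+1},\ X_{j+1}),\qquad 0\le j\le\ell .
\]

The first and last labels are determined by the prefix and suffix of $w$ of length $3m$. The other steps correspond to the occurrences of factors $v=xu_jy$ with $|x|=|y|=m$, and these factors have length less than $3m$. Whether an occurrence of $v$ gives a step, and with which label, depends only on $v$. By \eqref{eq:equiv}, $v^\da$ gives the mirror label. So for such labels $b$, the number $\cnt(\rho,b)$ is a sum of numbers $\cnt(w,v)$, over a set of words $v$ that depends only on $b$.

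Now assume (2). If the languages share a word $w$, the runs with the single label $(\lend,h(w),\rend)$ form a witness with $B=\emptyset$. Otherwise, for each $t$ there are $\approx_{3m+1}^t$-equivalent words in the $L_i$, of length greater than $3m$. They give $i$-runs $\rho_i^t$ with
\[
\cnt(\rho_i^t,b)=^t\cnt(\rho_j^t,b)\quad\text{for all }i,j,b.
\]
Pass to an infinite subsequence of values of $t$ along which, for each $i$, the number of uses of each arc in $\rho_i^t$ is constant or strictly increasing. Let $B$ be the set of labels $b$ for which $\cnt(\rho_i^t,b)$ is unbounded. This set does not depend on $i$, and (W1) holds for large $t$.

Arcs at $\lend$-nodes and $\rend$-nodes are used at most once, so their counts are constant. Hence the difference between the arc counts of a later and an earlier $i$-run is a nonnegative circulation. Its support is the set of increasing arcs. Every increasing arc therefore lies on a cycle of increasing arcs. These arcs occur in the later run and have labels in $B$. This gives (W2).
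\end{proof}

\subsection{Narrowing a Witness}

A site may need a word that loops at many states at once. We avoid this by letting each run change sites a little at a time. The changes lie on cycles in every layer, so their counts do not have to match.

\begin{proof}[Proof of $3\Rightarrow4$]
Take a witness. After inserting the closed paths of (W2), we may assume that those for $\rho_i$ use only arcs of $\rho_i$.

\emph{Switches and clouds.} Let $X$ be an ordinary site. A node $(X,q)$ is \emph{used} if it, or $(X^\da,q^\da)$, lies on one of the runs. A \emph{part} of $X$ is a set $U\subseteq X$ of at most $r+1$ states that meets every layer, and for which all nodes $(X,q)$ with $q\in U$ are used. Parts are sites. A \emph{switch} is a label
\[
\bigl(U,\ \{(q,q):q\in U\cap U'\},\ U'\bigr),
\]
where $U,U'$ are parts of one site and $U\cap U'$ meets every layer. The mirror of a switch is a switch.

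The \emph{cloud} of $(X,q)$ is the set of nodes $(U,q)$, where $U$ is a part of $X$ containing $q$. Each cloud is strongly connected by arcs labelled with switches. Indeed, such a part $U$ is joined in both directions to a subset containing $q$ that has exactly one state in each layer. Two such transversals that differ in one layer are both joined to their union. Changing one layer at a time connects all transversals containing $q$.

\emph{New labels.} Let $\alpha$ be a step of one of the runs, with label $b=(X,T,Y)$. We define $T_\alpha\subseteq T$ as follows.
\begin{itemize}
\item By (W1), the steps with labels outside $B$ can be grouped into $r$-tuples, with one step from each run, whose labels agree up to $\da$. If $b\notin B$, let $T_\alpha$ consist of the pairs of the steps in the tuple of $\alpha$. We mirror the pair of a step if its label is not $b$.
\item If $b\in B$, then for each $j$ choose an arc $\beta_j$ labelled $b$ or $b^\da$ on a closed path given by (W2) for $\rho_j$. Let $T_\alpha$ consist of the pair of $\alpha$ and the pairs of $\beta_1,\dots,\beta_r$, mirrored in the same way.
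\end{itemize}
Let $b_\alpha=(U,T_\alpha,V)$, where $U$ and $V$ are the sets of first and second components of $T_\alpha$. As exceptions, put $U=\lend$ if $X=\lend$, and $V=\rend$ if $Y=\rend$. Apart from these exceptions, $U$ is a part of $X$ and $V$ is a part of $Y$. The steps in one tuple receive new labels that agree up to $\da$.

\emph{New runs.} Replace each step $\alpha$ of $\rho_i$ by the arc with label $b_\alpha$ and the same pair. Join consecutive arcs by switches inside the cloud of their old common node. This gives an $i$-run $\rho_i'$ that meets the cloud of every inner node of $\rho_i$. Let $B'$ consist of all switches, and of the labels $b_\alpha,b_\alpha^\da$ for the steps $\alpha$ with old label in $B$. The steps of the new runs with labels outside $B'$ come in whole tuples, so (W1) holds.

To check (W2), fix $j$. Given a switch from $U$ to $U'$, where these are parts of $X$, choose $q\in U\cap U'$ in layer $j$. After mirroring the switch if necessary, $(X,q)$ lies on $\rho_j$. The switch labels an arc inside the cloud of this node. That cloud is strongly connected by switches and meets $\rho_j'$, which gives the required closed path.

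Next, let $\alpha$ have its old label in $B$. One of $b_\alpha,b_\alpha^\da$ labels an arc from the cloud of the source of $\beta_j$ to the cloud of its target. Every other arc on the closed path through $\beta_j$ occurs as a step of $\rho_j$ with label in $B$. Its replacement joins the corresponding clouds and has a label in $B'$. Connect these arcs by switches, passing through a node of $\rho_j'$ in one of the clouds. This proves (W2), and the new witness is narrow.
\end{proof}

This completes the proof of Theorem~\ref{thm:witness}.

\begin{corollary}[Delay theorem]\label{cor:delay}
Let $L_1,\dots,L_r$ be recognised by one morphism into a finite $\star$-semigroup $M$. If they are inseparable at length $3|M|^2+7$, then they are inseparable.
\end{corollary}
\begin{proof}
For the automata, take copies of $M$ with an identity adjoined, on which letters act by right multiplication. The image of $u$ in $M$ determines that of $u^\da$, and hence determines $h(u)$. So $|S|\le|M|$. Since $\approx_{k+1}^t$ refines $\approx_k^t$, Theorem~\ref{thm:witness} applies.
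\end{proof}

\subsection{The Complexity of Separation}

\begin{theorem}\label{thm:np}
Inseparability of $r$ languages given by nondeterministic automata is decidable, and is NP-complete for each fixed $r\ge2$. Separation by each of the logics $\fo(A,\min,\max,N)$, $\fo(A,N)$ and $\fo(A,+1)$ is coNP-complete. The lower bounds hold for deterministic automata. The alphabet is part of the input.
\end{theorem}
\begin{proof}
Let $n$ be the size of the input. There are $n^{O(r)}$ labels whose components have at most $r+1$ elements. They can be listed in time $n^{O(r)}$, by testing reachability in products of at most $r+1$ automata.

Guess $B$, and the set $E_i$ of arcs used by each run of a narrow witness. Condition (W2) is checked by graph search. By Euler's theorem, positive multiplicities on a set $E_i$ of arcs over $Q_i$ come from an $i$-run exactly when $E_i$ is connected as an undirected graph and the multiplicities form a unit flow from the $\lend$-nodes to the $\rend$-nodes. The flow conditions and (W1) form an integer linear system of size $n^{O(r)}$. Feasibility of such systems is in NP \cite{Papadimitriou}. This proves the upper bounds for inseparability, and hence for $\fo(A,\min,\max,N)$.

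Languages $L_1,L_2$ are separable in $\fo(A,N)$ exactly when $L_1\cup L_1^\da$ and $L_2\cup L_2^\da$ are separable with the constants. Indeed, a separator $K$ of the latter pair can be replaced by $K\cap K^\da$, and Corollary~\ref{cor:noconst} applies. For $\fo(A,+1)$, enlarge $A$ by a disjoint copy of itself, and let $\da$ exchange the two copies. On words over the original alphabet, $\approx_k^t$ is then the equivalence defining \ltt. So \ltt-separation is a special case of our problem.

For hardness, take a formula in conjunctive normal form with variables $x_1,\dots,x_g$ and clauses $d_1,\dots,d_\ell$. The letters are the literals, the clauses, and one further letter $c$. For a literal $\lambda$, let $D(\lambda)$ be the set of subsequences of the list of clauses containing $\lambda$. Put
\begin{align*}
K_1&=\prod_{j=1}^{g}\bigl(x_j\bar x_jD(x_j)\cup\bar x_jx_jD(\bar x_j)\bigr),\\
K_2&=\{x_1\bar x_1\cdots x_g\bar x_g\,d_1\cdots d_\ell\}.
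\end{align*}
Obtain $L_i$ from $K_i$ by allowing the letter $c$ to be inserted anywhere, any number of times. Both languages have deterministic automata of polynomial size.

The formula is satisfiable exactly when $K_1$ contains a permutation of the word in $K_2$. If it does, insert $c^k$ between the letters and at both ends of these two words. The resulting words have the same prefix and suffix of length $k$, and the same factors of length at most $k$ with multiplicities. So none of the three logics separates $L_1$ from $L_2$. If it does not, the languages are separated by the statement that every letter other than $c$ occurs exactly once, which all three logics can express. For $r>2$, repeat $L_2$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The logic with neighbour differs from the logic with successor by the single identity \eqref{eq:rev}. We have determined the complexity of its membership and separation problems.

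Some quantitative questions remain. The optimal threshold in Theorem~\ref{thm:char} lies between $n-1$ and $2n+2$, and we do not claim that the factor length $n^7+1$ is optimal. When the number of languages is part of the input, our algorithm for inseparability takes nondeterministic exponential time, and we have no matching lower bound. Finally, our delay theorem concerns the product $\mathbf P$. The marking of cuts in its proof does not use commutativity, and it would be interesting to apply it to other involutory semidirect products.

\end{document}
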